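\documentclass[english,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dto}{\rightharpoondown}

\begin{document}

\title[Profile decomposition by best approximation]{Profile decomposition in Banach spaces by best approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Solimini and Tintarev represents a bounded sequence in a uniformly convex and uniformly smooth Banach space with a dislocation group, up to a subsequence, as a series of decoupled concentrations plus a remainder without concentrations. We give a short, self-contained proof which does not extract the profiles one after another. The whole series is found at once, as a best approximation of the sequence from the closed linear span of all concentrations. The remainder vanishes by minimality, and the series converges unconditionally because deleting terms from a decoupled sum cannot increase its asymptotic norm. The proof gives the same energy estimate and does not use uniform smoothness.
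\end{abstract}
\maketitle

\section{Introduction}

Bounded sequences in function spaces often fail to be compact because a non-compact group of isometries, such as translations or dilations, acts on the space. A \emph{profile decomposition} describes this failure by writing a subsequence as
\begin{equation}\label{eq:pd}
x_k=\sum_n g_k^{(n)}w^{(n)}+r_k .
\end{equation}
Here the \emph{profiles} $w^{(n)}$ are fixed vectors, the isometries $g_k^{(n)}$ carry them away from each other as $k\to\infty$, and no further profile can be found in $r_k$.

For general bounded sequences in Sobolev spaces such decompositions are due to Solimini \cite{So}, G\'erard \cite{Ge} and Jaffard \cite{Ja}. Bahouri, Cohen and Koch \cite{BCK} treated many other function spaces by means of wavelets. The abstract theorem in Hilbert spaces is due to Schindler and Tintarev \cite{SchT}; see also Tao \cite{Tao}. Solimini and Tintarev \cite[Theorem~5.5]{ST} extended it to uniformly convex and uniformly smooth Banach spaces, with Lim's $\Delta$-convergence \cite{Lim} in place of weak convergence. The theory is developed further in the monograph \cite{Ti} and, for metric spaces, in \cite{DST2}. Okumura \cite[Theorem~2.1]{Ok} extracts weak profiles in any reflexive space, but at that level of generality he obtains neither an energy estimate nor convergence of the series.

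The purpose of this paper is to give a simpler proof of the theorem of Solimini and Tintarev.

\subsection*{Role of best approximation in profile decompositions}

The abstract proofs known to us find a profile, subtract it, and repeat. In a Banach space there is no orthogonality to control the sum of the subtracted terms, and this is the main difficulty in \cite{ST}. It is met there by ordering sequences according to which can be reached from which by subtractions, and by removing the profiles in clusters that nearly minimize the remaining norm.

We minimize over a linear space instead. Let $\Sigma$ consist of \emph{all} finite sums of sequences $(g_ky)$. The terms need not be decoupled, and the vectors $y$ need not be limits of anything. The proof then rests on three observations, one for each hypothesis of the theorem.
\begin{itemize}
\item By uniform convexity, on a suitable subsequence, a minimizing sequence for the distance from $(x_k)$ to $\Sigma$ is Cauchy (Lemma~\ref{lem:best}).
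\item By the first axiom of a dislocation group, all its members can be written in terms of one decoupled family of isometries (Lemma~\ref{lem:classes}).
\item By the second axiom, the coordinate projections of such a family are contractions (Lemma~\ref{lem:delete}).
\end{itemize}
The limit of the minimizing sequence is therefore an unconditionally convergent series. The remainder cannot be shortened by subtracting any sequence $(g_ky)$, and this is exactly the sense in which it is required to vanish.

In comparison with \cite{ST}, this removes the inductive decoupling of profiles (Lemmas 5.6--5.9 there), the order relation, the functionals $p$ and $\sigma$, and the cluster estimate (Lemma 5.10). It also removes the appeals to $\Delta$-compactness, to uniform boundedness and to the duality map (Theorems 3.4, 3.5 and 3.8), and with them the assumption of uniform smoothness. Only textbook facts are used without proof.

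The individual devices have precedents. Lemma~\ref{lem:best} is the classical construction of a regular subsequence and its asymptotic center (\cite{Ed,Lim}, \cite[Lemma~15.2]{GK}, \cite[Section~3]{DST1}), with a linear space of sequences in place of the constant ones. Near-minimality is also combined with a midpoint estimate in \cite[Lemma~5.10]{ST}. Sorting the terms of an approximation into classes, as in Lemma~\ref{lem:classes}, is familiar from the wavelet proofs \cite{Ja,BCK}. Reselecting the isometries to make the infinite sum converge is known in Sobolev spaces as \emph{routing} \cite[Section~5]{DS}. Lemma~\ref{lem:energy} and the argument of Section~\ref{sec:opial} are essentially Lemma~3.7 and Theorem~3.19 of \cite{ST}, and are reproved here. What we add is the minimization over $\Sigma$ and the recovery of the profiles as coordinates of the minimizer.

Section~\ref{sec:basic} contains the definitions and statements. Section~\ref{sec:uc} has the two lemmas that use uniform convexity, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:opial} derives its version for weak convergence. Appendix~A recalls the modulus of convexity, and Appendix~B explains two points in the wording of the definition of a profile decomposition.

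\section{Basic notions and statement of results}\label{sec:basic}

Throughout, $X\ne\{0\}$ is a uniformly convex Banach space with modulus of convexity $\delta$, and isometries are linear and bijective. For operators, $g_k\wto0$ means that $g_ky\wto0$ for all $y\in X$, and strong convergence means pointwise convergence in norm.

\begin{defn}
A sequence $(v_k)\subset X$ is \emph{$\Delta$-convergent} to $w$, written $v_k\dto w$, if
\[
\|v_k-w\|\le\|v_k-y\|+o(1)\quad\text{for every }y\in X.
\]
\end{defn}

\begin{defn}
A group $D_0$ of isometries of $X$ is a \emph{dislocation group} if, for all $(g_k)\subset D_0$, all bounded $(v_k)\subset X$ and all $y\in X$,
\begin{gather}
g_k\not\wto0\ \Longrightarrow\ (g_k)\text{ and }(g_k^{-1})\text{ converge strongly on a subsequence},\label{eq:D1}\\
v_k\dto0,\ g_k\wto0\ \Longrightarrow\ v_k+g_ky\dto0.\label{eq:D2}
\end{gather}
\end{defn}

Fix a set $D$ with $I\in D\subset D_0$. A \emph{gauge sequence} is any sequence $g=(g_k)\subset D$, and $gy$ denotes the sequence $(g_ky)$. A family of gauge sequences $g^{(n)}$ is \emph{decoupled} if $(g_k^{(n)})^{-1}g_k^{(m)}\wto0$ whenever $m\ne n$.

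\begin{defn}\label{def:pd}
A \emph{$\Delta$-profile decomposition} of $(x_k)$ relative to $D$ is a representation \eqref{eq:pd} of a renamed subsequence, with $n$ running over $\cN=\N$ or over a finite set $\cN=\{1,\dots,n_0\}$, such that:
\begin{enumerate}
\item[(i)] the $g^{(n)}$ are decoupled gauge sequences, and $g_k^{(1)}=I$;
\item[(ii)] the series converges unconditionally and uniformly in $k$, that is,
\[
\sup\Big\{\Big\|\sum_{n\in F}g_k^{(n)}w^{(n)}\Big\|:\ k\in\N,\ F\subset\cN\cap(N,\infty)\text{ finite}\Big\}\to0\quad\text{as }N\to\infty;
\]
\item[(iii)] $g_k^{-1}r_k\dto0$ for every gauge sequence $g$;
\item[(iv)] $(g_k^{(n)})^{-1}x_k\dto w^{(n)}$ for every $n\in\cN$.
\end{enumerate}
Zero profiles are allowed.
\end{defn}

The main result is \cite[Theorem~5.5]{ST}, without the assumption that $X$ is uniformly smooth.

\begin{thm}\label{thm:main}
Let $X$ be a uniformly convex Banach space, let $D_0$ be a dislocation group on $X$, and let $I\in D\subset D_0$. Each bounded sequence $(x_k)\subset X$ has a $\Delta$-profile decomposition relative to $D$. If $\|x_k\|\le1$ for all $k$, then $\|w^{(n)}\|\le2$ for all $n$ and
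\begin{equation}\label{eq:energy}
\limsup_{k\to\infty}\|r_k\|+\sum_n\delta(\|w^{(n)}\|)\le1.
\end{equation}
\end{thm}

Recall that $X$ satisfies \emph{Opial's condition} \cite{Op} if $v_k\wto w$ implies $\liminf\|v_k-w\|\le\liminf\|v_k-y\|$ for all $y\in X$. The following consequence contains \cite[Theorem~2.6]{ST}.

\begin{thm}\label{thm:opial}
Let $X$ be a uniformly convex Banach space with Opial's condition, let $D_0$ be a group of isometries satisfying \eqref{eq:D1}, and let $I\in D\subset D_0$. Then the conclusions of Theorem~\ref{thm:main} hold, with weak convergence in \textup{(iii)} and \textup{(iv)}.
\end{thm}

\section{Best approximation in uniformly convex spaces}\label{sec:uc}

On bounded sequences $u=(u_k)\subset X$ we use the seminorm
\[
[u]=\limsup_{k\to\infty}\|u_k\|.
\]
Uniform convexity enters through the following inequality (see Appendix~A): if $M>0$ and $\|a\|,\|b\|\le M$, then
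\begin{equation}\label{eq:uc}
\Big\|\frac{a+b}2\Big\|\le\max\{\|a\|,\|b\|\}-M\delta\Big(\frac{\|a-b\|}M\Big).
\end{equation}

\begin{lem}\label{lem:best}
Let $\Sigma$ be a linear space of bounded sequences in $X$, and let $x=(x_k)$ be bounded. There exist $d\ge0$, elements $s^1,s^2,\ldots\in\Sigma$, and a subsequence of the indices $k$ along which
\begin{gather}
\liminf_{k\to\infty}\|x_k-s_k\|\ge d\quad\text{for all }s\in\Sigma,\label{eq:lower}\\
[x-s^j]\le d+2^{-j}\quad\text{and}\quad[s^i-s^j]\le2^{-j}\quad\text{for all }i\ge j.\label{eq:cauchy}
\end{gather}
\end{lem}

\begin{proof}
For an infinite set $A\subset\N$ put
\[
d(A)=\inf_{s\in\Sigma}\ \liminf_{k\in A}\|x_k-s_k\|.
\]
Starting from $A_0=\N$, choose $s^j\in\Sigma$ and infinite sets $A_j\subset A_{j-1}$ such that $\|x_k-s_k^j\|<d(A_{j-1})+1/j$ for $k\in A_j$. Restrict $k$ to a diagonal set, that is, an infinite set $A$ with every $A\setminus A_j$ finite, and let $d=d(A)$. Then \eqref{eq:lower} holds. Since $d\ge d(A_{j-1})$, we also have $\|x_k-s^j_k\|\le d+1/j$ for large $k$.

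Let $i\ge j$. As $\frac12(s^i+s^j)\in\Sigma$, the midpoint of $x_k-s_k^i$ and $x_k-s_k^j$ has norm at least $d-1/j$ for large $k$. So \eqref{eq:uc} with $M=d+1$ gives
\[
M\delta\big(\|s_k^i-s_k^j\|/M\big)\le2/j\quad\text{for large }k.
\]
Since $\delta$ is nondecreasing and positive on $(0,2]$, it follows that $\sup_{i\ge j}[s^i-s^j]\to0$ as $j\to\infty$. A subsequence of $(s^j)_j$ now satisfies \eqref{eq:cauchy}.
\end{proof}

The next lemma plays no part in the construction of the decomposition. It will give the estimate \eqref{eq:energy}.

\begin{lem}\label{lem:energy}
Let $v_k\dto w$, with $\|v_k\|\le1$ for large $k$. Then $\|v_k-w\|\le1$ for large $k$, so that $\|w\|\le2$, and
\[
[v-w]+\delta(\|w\|)\le[v].
\]
\end{lem}

\begin{proof}
We may assume $w\ne0$. By the definition of a $\Delta$-limit, $[v-w]\le[v]\le1$ and $[v-w]\le[v-\frac12w]$. Hence, whenever $M$ bounds both $\|v_k\|$ and $\|v_k-w\|$ for large $k$, \eqref{eq:uc} gives
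\[
[v-w]\le[v-\tfrac12w]\le[v]-M\delta(\|w\|/M).
\]
The choice $M=2$ shows that $[v-w]<1$. We may therefore take $M=1$.
\end{proof}

\section{Construction of the $\Delta$-profile decomposition}\label{sec:proof}

In this section $D_0$ is a dislocation group. Each of its two axioms is used in one lemma.

\begin{lem}\label{lem:classes}
Let $H$ be a countable set of gauge sequences. After passing to a subsequence in $k$, there is a decoupled family $(g^{(n)})_{n\in\cN}$ with $g_k^{(1)}=I$ such that, for all $h\in H$ and $y\in X$, one has $[hy-g^{(n)}z]=0$ for some $n\in\cN$ and $z\in X$.
\end{lem}

\begin{proof}
Add the constant sequence $I$ to $H$. Write $g\sim h$ if $g_k^{-1}h_k$ and $h_k^{-1}g_k$ both converge strongly. This is an equivalence relation, because a product of strongly convergent sequences of isometries converges strongly. By \eqref{eq:D1} and diagonalization, we may assume that each pair $g,h\in H$ satisfies either $g\sim h$ or $g_k^{-1}h_k\wto0$. Choose one representative $g^{(n)}$ from each class, starting with $I$. These are decoupled. If $h\sim g^{(n)}$, take $z=\lim_k(g_k^{(n)})^{-1}h_ky$.
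\end{proof}

\begin{lem}\label{lem:delete}
Let $(g^{(n)})_{n\in\cN}$ be decoupled and let $y^{(n)}\in X$.
\begin{enumerate}
\item[(a)] Let $u_k=r_k+\sum_mg_k^{(m)}y^{(m)}$, where $r$ is bounded and the sum converges uniformly in $k$. If $(g_k^{(n)})^{-1}r_k\dto0$, then $(g_k^{(n)})^{-1}u_k\dto y^{(n)}$.
\item[(b)] For finite sets $F\subset G\subset\cN$,
\[
\Big[\sum_{n\in F}g^{(n)}y^{(n)}\Big]\le\Big[\sum_{n\in G}g^{(n)}y^{(n)}\Big].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have to show that
\[
v_k:=(g_k^{(n)})^{-1}r_k+\sum_{m\ne n}(g_k^{(n)})^{-1}g_k^{(m)}y^{(m)}\dto0.
\]
For a finite sum, apply \eqref{eq:D2} once for each term. The general case follows because the inequality $\|v_k\|\le\|v_k-y\|+o(1)$ is preserved under limits that are uniform in $k$.

(b) Let $u=\sum_{m\in G}g^{(m)}y^{(m)}$ and $n\in G$. By (a) with $r=0$, $(g_k^{(n)})^{-1}u_k\dto y^{(n)}$. Comparing this $\Delta$-limit with the point $0$ gives $[u-g^{(n)}y^{(n)}]\le[u]$. Delete the terms of $G\setminus F$ one at a time.
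\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: approximation.} Apply Lemma~\ref{lem:best} to
\[
\Sigma=\operatorname{span}\{gy:\ g\text{ a gauge sequence},\ y\in X\}.
\]
Then apply Lemma~\ref{lem:classes} to the countably many gauge sequences that occur in $s^1,s^2,\dots$, and rename the resulting subsequence. Relations \eqref{eq:lower} and \eqref{eq:cauchy} persist. A gauge sequence defined on the subsequence extends by $I$ to all indices, so the renaming does not affect the meaning of $\Sigma$. After changing each $s^j$ by a sequence of seminorm zero, we have
\[
s^j=\sum_{n\in\cN}g^{(n)}y_j^{(n)},\qquad y_j^{(n)}=0\text{ for }n>N_j,
\]
where the $g^{(n)}$ satisfy (i) and $1\le N_1<N_2<\cdots$.

\smallskip
\emph{Step 2: profiles.} By Lemma~\ref{lem:delete}(b) and \eqref{eq:cauchy}, for every finite $F\subset\cN$ and all $i\ge j$,
\[
\Big[\sum_{n\in F}g^{(n)}\big(y_i^{(n)}-y_j^{(n)}\big)\Big]\le[s^i-s^j]\le2^{-j}.
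\]
Taking $F=\{n\}$ shows that $(y_i^{(n)})_i$ is a Cauchy sequence in $X$. Call its limit $w^{(n)}$. Letting $i\to\infty$ with $F$ fixed, we obtain in particular
\begin{align}
\Big[\sum_{n\in F}g^{(n)}w^{(n)}\Big]&\le2^{-j}\quad\text{for finite }F\subset\cN\cap(N_j,\infty),\label{eq:tail}\\
\Big[\sum_{n\le N}g^{(n)}w^{(n)}-s^j\Big]&\le2^{-j}\quad\text{for }N\ge N_j.\label{eq:head}
\end{align}

\smallskip
\emph{Step 3: convergence of the series.} The block $B_j=\cN\cap(N_j,N_{j+1}]$ has finitely many subsets, so by \eqref{eq:tail} there is $K_j$ such that
\begin{equation}\label{eq:block}
\Big\|\sum_{n\in F}g_k^{(n)}w^{(n)}\Big\|\le2^{1-j}\quad\text{for all }F\subset B_j
\end{equation}
whenever $k\ge K_j$. For $n\in B_j$ and $k<K_j$, redefine $g_k^{(n)}$ to be $g_{K_j}^{(n)}\in D$. This changes finitely many terms of each gauge sequence and none of $g^{(1)}$, so (i) and \eqref{eq:head} remain true. Now \eqref{eq:block} holds for \emph{every} $k$. Summing over blocks, we see that the supremum in (ii) is at most $2^{2-j}$ for $N\ge N_j$. This proves (ii).

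\smallskip
\emph{Step 4: the remainder.} Put $S_k=\sum_ng_k^{(n)}w^{(n)}$ and $r=x-S$. By \eqref{eq:head} and uniform convergence, $[S-s^j]\le2^{-j}$. Hence \eqref{eq:cauchy} gives $[r]\le d+2^{1-j}$, while \eqref{eq:lower}, applied to $s^j+s$, gives $\liminf_k\|r_k-s_k\|\ge d-2^{-j}$ for every $s\in\Sigma$. Since $j$ is arbitrary,
\[
\|r_k\|\le\|r_k-s_k\|+o(1)\quad\text{for every }s\in\Sigma.
\]
For $s=gy$ this reads $\|g_k^{-1}r_k\|\le\|g_k^{-1}r_k-y\|+o(1)$, which is (iii). Lemma~\ref{lem:delete}(a) now gives (iv).

\smallskip
\emph{Step 5: energy.} Suppose that $\|x_k\|\le1$, and put $u^n=r+\sum_{m\ge n}g^{(m)}w^{(m)}$. Then $u^1=x$ and $u^{n+1}=u^n-g^{(n)}w^{(n)}$. By Lemma~\ref{lem:delete}(a), $(g_k^{(n)})^{-1}u_k^n\dto w^{(n)}$. Applying Lemma~\ref{lem:energy} to these sequences for $n=1,2,\dots$ in turn, we get $\|u_k^{n+1}\|\le1$ for large $k$, $\|w^{(n)}\|\le2$, and
\[
[u^{n+1}]+\delta(\|w^{(n)}\|)\le[u^n].
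\]
Therefore $[u^{N+1}]+\sum_{n\le N}\delta(\|w^{(n)}\|)\le1$. By (ii), $[u^{N+1}-r]\to0$ as $N\to\infty$, and \eqref{eq:energy} follows.
\end{proof}

\begin{rem}
For $D=D_0=\{I\}$ the theorem says that every bounded sequence in $X$ has a $\Delta$-convergent subsequence. Thus the $\Delta$-compactness theorem \cite{Ed,Lim}, from which the extraction of profiles in \cite{ST} starts, is obtained here as a special case.
\end{rem}

\section{Profile decomposition under Opial's condition}\label{sec:opial}

\begin{proof}[Proof of Theorem~\ref{thm:opial}]
It suffices to show that weak convergence and $\Delta$-convergence agree for bounded sequences. Indeed, \eqref{eq:D2} then holds because weak limits are additive, and Theorem~\ref{thm:main} applies.

Let $v_k\wto w$. If $w$ were not a $\Delta$-limit, there would be $y\in X$ and $\epsilon>0$ with $\|v_k-w\|\ge\|v_k-y\|+\epsilon$ on a subsequence. This contradicts Opial's condition for that subsequence.

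Conversely, let $(v_k)$ be bounded and $\Delta$-convergent. After translating and scaling, $v_k\dto0$ and $\|v_k\|\le1$. Since uniformly convex Banach spaces are reflexive, it is enough to show that the weak limit $w$ of any weakly convergent subsequence is zero. Along such a subsequence $v_k\dto w$ by the first part. Lemma~\ref{lem:energy} and $v_k\dto0$ then give $[v-w]+\delta(\|w\|)\le[v]\le[v-w]$, so $w=0$.
\end{proof}

\section*{Appendix A: The modulus of convexity}

The modulus of convexity of $X$ is the nondecreasing function
\[
\delta(\epsilon)=\inf\Big\{1-\Big\|\frac{a+b}2\Big\|:\ \|a\|,\|b\|\le1,\ \|a-b\|\ge\epsilon\Big\},\qquad0\le\epsilon\le2,
\]
and uniform convexity means that $\delta(\epsilon)>0$ for $\epsilon>0$. In real dimension at least two, the infimum is unchanged if one requires $\|a\|=\|b\|=1$ and $\|a-b\|=\epsilon$ \cite[Section~1.e]{LT}. So this is the modulus used in \cite{ST}.

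To check \eqref{eq:uc}, scale to $M=1$. Put $R=\max\{\|a\|,\|b\|\}$ and write $\frac12(a+b)=te$ with $t\ge0$ and $\|e\|=1$. The vectors $a+(1-R)e$ and $b+(1-R)e$ lie in the unit ball, their difference is $a-b$, and their midpoint has norm $t+1-R$. Hence $t+1-R\le1-\delta(\|a-b\|)$, as required.

\section*{Appendix B: On the definition of a profile decomposition}

Definition~\ref{def:pd} differs in wording from \cite[Definition~5.2]{ST} at two points. At each of them a literal reading of the latter would make the theorem false.

First, the series is called absolutely convergent there, whereas Definition~2.5 and the proof of Theorem~5.5 in \cite{ST} speak of unconditional convergence. The latter must be meant, since $\sum_n\|w^{(n)}\|$ can be infinite. Take $X=\ell^2(\Z)$ with the group of shifts, where weak and $\Delta$-limits agree, and let $x_k=\sum_{m=1}^km^{-1}e_{mk}$. In any decomposition, each profile is a weak limit of shifts of the $x_k$, so it has at most one nonzero coordinate. Thus $\|x_k-r_k\|_{\ell^1}\le\sum_n\|w^{(n)}\|$. By (iii), $\|r_k\|_{\ell^\infty}\to0$, and so $\sum_n\|w^{(n)}\|\ge\sum_{m\le N}m^{-1}$ for every $N$.

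Second, the index set there is always $\N$, finite sums being represented by zero profiles. We allow a finite index set because an infinite decoupled family need not exist, as $D=\{I\}$ shows. If $D$ does admit such a family, add it to $H$ when applying Lemma~\ref{lem:classes} in Step~1. Its members lie in different classes, so the proof gives $\cN=\N$.

\end{document}
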